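\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]

\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\title{A short determination of the primitive bound of a 2-structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A 2-structure partitions the ordered pairs of distinct elements of a set into classes. Its clans are the subsets whose members cannot be told apart from outside, and its primitive bound is the least number of new elements needed to leave only trivial clans. Boussa\"{\i}ri, Ille and Woodrow determined this number for all finite and infinite 2-structures. We give a short, self-contained proof of their theorem which uses no decomposition theory. A greedy coloring along a well-ordering settles the case where one element suffices, and the other cases reduce to this one. Graphs and tournaments need no separate treatment.
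\end{abstract}

\section{Introduction}\label{intro}

A binary structure is primitive \cite{EHR99} (or prime \cite{BI14}, or simple \cite{BRV11,EFHM72,EHM72,M72}) when every proper subset with at least two elements is split by some outside element. How many elements must be added to a structure to make it primitive? This was answered by Sumner \cite{S71} for finite complete graphs. For tournaments, Erd\H{o}s, Fried, Hajnal and Milner \cite{EFHM72} showed that two elements are enough, and the exact number was found by Moon \cite{M72} in the finite case and by Erd\H{o}s, Hajnal and Milner \cite{EHM72} in general. For finite graphs, Brignall, Ru\v{s}kuc and Vatter \cite{BRV11} gave a logarithmic bound, and Boussa\"{\i}ri and Ille \cite{BI14} the exact number. Finally, Boussa\"{\i}ri, Ille and Woodrow \cite{BIW16} solved the problem for 2-structures of any cardinality. Our purpose is to give a simpler proof of their theorem.

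The proof in \cite{BIW16} starts from the infinite form \cite{HR94} of Gallai's decomposition theorem \cite{G67}. From the clan tree it derives a description of the complete, linear and primitive clans, a linear ordering of the vertices called a traverse, and a theory of inclusive clans. It takes the results on linear orders from \cite{EFHM72,EHM72}, and then builds a different extension for each range of the parameters.

We use none of this machinery, and we quote no result. The proof has three steps. First, a greedy procedure colors the vertices so that no clan with at least two elements is monochromatic (Proposition~\ref{Pdense}). Second, each such coloration defines an extension by one vertex, and of two suitable colorations, one gives a primitive extension (Proposition~\ref{Ptwo}). Third, when more vertices are needed, all but the last serve only to break up the complete clans (Lemmas~\ref{Lfinite} and~\ref{Linfinite}).

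Several ideas are borrowed. Colorations without monochromatic clans appear in \cite{EFHM72}, through the Bernstein property, and in \cite{BIW16}, as dense bicolorations. Playing a coloration against its complement comes from \cite[Theorems~5.2 and~7.2]{BIW16}, and observation \eqref{Emeet} below from \cite[Corollary~7.1]{BIW16}. The lower bound is the usual counting and parity argument (see \cite{BI14,BIW16,M72}), and the facts in Section~\ref{twins} are standard. To our knowledge, the greedy procedure, the direct conclusion of the second step and the reduction to one vertex are new.

We now recall the definitions of \cite{BIW16}. As there, we assume the Axiom of Choice. A {\em 2-structure} $\sigma$ is a set $V(\sigma)$ of vertices together with a partition $E(\sigma)$ of the ordered pairs of distinct vertices into {\em classes}. Put $\varepsilon(\sigma)=|E(\sigma)|$. A set $C\subseteq V(\sigma)$ is a {\em clan} if, whenever $x,y\in C$ and $v\notin C$, the pairs $(v,x)$ and $(v,y)$ lie in the same class, and so do $(x,v)$ and $(y,v)$. A clan $C$ is {\em trivial} if $|C|\leq 1$ or $C=V(\sigma)$. We call $\sigma$ {\em primitive} if it has at least three vertices and only trivial clans, and {\em imprimitive} otherwise.

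For a set $e$ of pairs, put $e^\star=\{(y,x):(x,y)\in e\}$. We call $\sigma$ {\em reversible} if $e^\star\in E(\sigma)$ for each $e\in E(\sigma)$. For every $\sigma$, the nonempty sets $e\cap f^\star$, where $e,f\in E(\sigma)$, are the classes of a reversible 2-structure $\sigma\land\sigma^\star$. We call $\sigma$ a {\em linear order} if $E(\sigma)=\{e,e^\star\}$ and $e$ linearly orders $V(\sigma)$.

An {\em extension} of $\sigma$ is a 2-structure $\tau$ on a superset of $V(\sigma)$ which induces $\sigma$ on $V(\sigma)$. It is a {\em $\kappa$-extension} if it has $\kappa$ new vertices. Each $e\in E(\sigma)$ lies in a unique $\overline{e}\in E(\tau)$, and $\tau$ is {\em faithful} if
\begin{gather}
E(\tau)=\{\overline{e}:e\in E(\sigma)\},\label{E1faith}\\
\overline{e}\cap(\overline{f})^\star\neq\emptyset\ \Longrightarrow\ e\cap f^\star\neq\emptyset\qquad\text{for all $e,f\in E(\sigma)$.}\label{E2faith}
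\end{gather}
The {\em primitive bound} $p(\sigma)$ is the least cardinal $\kappa$ for which $\sigma$ has a primitive and faithful $\kappa$-extension.

Let $\sigma$ be reversible. A set of vertices is {\em complete} if all its ordered pairs of distinct elements lie in one class, and $c(\sigma)$ is the supremum of the cardinalities of the complete clans. A vertex $u$ is {\em isolated} if there is a class $e=e^\star$ containing $(u,v)$ for every $v\neq u$. This class is the same for all isolated vertices. Let $\odot(\sigma)$ be the set of isolated vertices, and put
$$m(\sigma)=\max\bigl(2,\ c(\sigma),\ |{\odot}(\sigma)|+1\bigr).$$
Lastly, $\mathfrak{log}_\mu(\nu)$ is the least cardinal $\kappa$ such that $\mu^\kappa\geq\nu$. The main results of \cite{BIW16} combine into the following statement, whose separate cases are listed in Corollary~\ref{Ccases}.

\begin{thm}[Boussa\"{\i}ri, Ille and Woodrow \cite{BIW16}]\label{Tmain}
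Let $\sigma$ be a 2-structure with $\varepsilon(\sigma)\geq 2$. Then $p(\sigma)$ exists and equals $p(\sigma\land\sigma^\star)$. If $\sigma$ is reversible and imprimitive, then
$$p(\sigma)=
\begin{cases}
2&\text{if $\sigma$ is a finite linear order of odd size,}\\
\mathfrak{log}_{\varepsilon(\sigma)}(m(\sigma))&\text{otherwise.}
\end{cases}$$
\end{thm}

\section{Twin graph of a 2-structure}\label{twins}

It is convenient to treat classes as colors, as in the labeled 2-structures of \cite{EHR99}. Fix a set $E$ of {\em colors}, with $\varepsilon=|E|\geq 2$, and an involution $e\mapsto e^\star$ of $E$. A color $e$ is {\em symmetric} if $e=e^\star$. An {\em $E$-structure} $\sigma=(V,d)$ consists of a set $V$, with $|V|\geq 2$, and of colors $d(x,y)\in E$, for $x\neq y$ in $V$, such that $d(y,x)=d(x,y)^\star$. Some colors may be unused. A clan is a set $C\subseteq V$ on which $d(v,\cdot)$ is constant for each $v\in V\setminus C$.

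An extension of $\sigma$ is any $E$-structure whose restriction to $V$ is $\sigma$, and we write $d$ for its colors too. The least number of new vertices in a primitive extension is $p(\sigma)$. Primitivity, complete sets, $c(\sigma)$, $\odot(\sigma)$ and $m(\sigma)$ are defined as above, with colors in place of classes. We check in Section~\ref{nonrev} that this is only a change of language. Until then, $\sigma=(V,d)$ is an $E$-structure.

It is immediate that any intersection of clans is a clan, and that a clan of an extension of $\sigma$ meets $V$ in a clan of $\sigma$. We need one more closure property.

\begin{lem}\label{Ldiff}
If $C$ and $D$ are clans and $D\not\subseteq C$, then $C\setminus D$ is a clan.
\end{lem}

\begin{proof}
Take $w\in D\setminus C$ and $x,y\in C\setminus D$. If $v\notin C$, then $d(v,x)=d(v,y)$. If $v\in C\cap D$, then $d(v,x)=d(w,x)=d(w,y)=d(v,y)$.
\end{proof}

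Distinct vertices $x$ and $y$ are {\em twins} if $\{x,y\}$ is a clan. The pairs of twins are the edges of a graph $\Gamma$ on $V$, the {\em twin graph}. A component of $\Gamma$ which has an edge of symmetric color is called a {\em twin class}.

\begin{lem}\label{Ltwin}
The twin graph has the following properties.
\begin{enumerate}
\item Every set of vertices which is connected in $\Gamma$ is a clan.
\item If $x_0\ldots x_n$ is a path of $\Gamma$, then $d(x_i,x_j)=d(x_0,x_1)$ for all $i<j$.
\item Each twin class $K$ is a complete clan, whose color we denote by $e_K$. The other components of $\Gamma$ are trees.
\item Each complete clan with at least two elements lies in a twin class. If $|{\odot}(\sigma)|\geq 2$, then $\odot(\sigma)$ is a twin class.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $v$ outside the set, $d(v,\cdot)$ has the same value at both ends of each edge inside the set.

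(2) The sets $\{x_0,\ldots,x_i\}$ and $\{x_1,\ldots,x_j\}$ are clans by (1). Therefore $d(x_i,x_j)=d(x_0,x_j)=d(x_0,x_1)$.

(3) Suppose that an edge of a component has a symmetric color $e$. By (2), so do the adjacent edges, hence all the edges of the component, and hence, by (2) again, all its pairs. Next, given a cycle $x_0\ldots x_nx_0$ of $\Gamma$, apply (2) to the paths $x_0\ldots x_n$ and $x_nx_0x_1$. This gives $d(x_0,x_n)=d(x_0,x_1)=d(x_n,x_0)$, so the cycle lies in a twin class.

(4) Any two elements of a complete clan are twins joined by a symmetric color, which proves the first claim. In particular, if $|{\odot}(\sigma)|\geq 2$, then the complete clan $\odot(\sigma)$ lies in a twin class $K$. As $K$ is a clan containing an isolated vertex, every pair leaving $K$ has color $e_K$. Thus $K=\odot(\sigma)$.
\end{proof}

A vertex $u$ is {\em uniform} if $d(u,\cdot)$ is constant on $V\setminus\{u\}$, and then $e_u$ denotes its value. The isolated vertices are the uniform vertices $u$ for which $e_u$ is symmetric. Distinct uniform vertices $u$ and $v$ satisfy
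\begin{equation}\label{Euniform}
e_v=d(v,u)=(e_u)^\star.
\end{equation}

\section{Dense colorations of a 2-structure}\label{dense}

A {\em coloration} is a map $V\longrightarrow E$. It is {\em proper} if twins receive different colors, and {\em dense} if it is constant on no clan with at least two elements. The next result is the key to the proof.

\begin{prop}\label{Pdense}
Let $\alpha$ be a proper coloration which is injective on a set $X\subseteq V$. Then some dense coloration agrees with $\alpha$ on $X$.
\end{prop}

\begin{proof}
Well-order $V$ so that $X$ is an initial segment. Say that a vertex is {\em second} if it is the second smallest element of some clan. For each second vertex $z$, choose a clan $H_z\ni z$ and a vertex $w_z\in H_z\setminus\{z\}$ as follows.
\begin{itemize}
\item If $z$ has a twin, let $w_z$ be a twin of $z$ and let $H_z=\{z,w_z\}$.
\item Otherwise, let $H_z$ be a clan whose second smallest element is $z$, and let $w_z$ be its smallest element.
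\end{itemize}
In both cases, no element of $H_z\setminus\{w_z\}$ precedes $z$.

Define $\beta$ by recursion. If $z$ is second, has no twin and is not in $X$, then $w_z<z$, and we choose any color $\beta(z)\neq\beta(w_z)$. For every other vertex $z$, put $\beta(z)=\alpha(z)$. Then $\beta$ is proper and agrees with $\alpha$ on $X$. Moreover,
\begin{equation}\label{Esecond}
\beta(z)\neq\beta(w_z)\quad\text{for every second vertex $z$.}
\end{equation}
Indeed, if $z$ has a twin, this holds because $\beta$ is proper. If $z\in X$ has no twin, it holds because $w_z\in X$ and $\alpha$ is injective on $X$.

Suppose that $\beta$ is constant on a clan $C$ with two smallest elements $x<y$. By shrinking $C$, we may assume that it is the smallest clan containing $x$ and $y$. Let $z\in C$ be second. By \eqref{Esecond}, $w_z\notin C$. So, by Lemma~\ref{Ldiff}, $C\setminus H_z$ is a clan. It omits $z$ and contains all the elements of $C$ which precede $z$. By the minimality of $C$, it follows that
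\begin{equation}\label{Enone}
\text{no element of $C\setminus\{x,y\}$ is second.}
\end{equation}
Taking $z=y$, we also see that $C$ splits into the clans $C\setminus H_y$ and $C\cap H_y$, whose smallest elements are $x$ and $y$. By \eqref{Enone}, neither of them has another element. Hence $C=\{x,y\}$, which is impossible since $\beta$ is proper.
\end{proof}

Fix $a\notin V$. Given a coloration $\beta$, let $\sigma_\beta$ be the extension of $\sigma$ to $V\cup\{a\}$ in which $d(v,a)=\beta(v)$ for all $v\in V$.

\begin{prop}\label{Ptwo}
Assume that $\sigma$ is imprimitive. Let $\beta$ and $\gamma$ be dense colorations such that $\beta(v)\neq\gamma(v)$ for every vertex $v$, and $\beta(u)\neq e_u$ for every uniform vertex $u$. Then $\sigma_\beta$ or $\sigma_\gamma$ is primitive.
\end{prop}

\begin{proof}
Suppose that each has a nontrivial clan. By density, these clans contain $a$. Write them as $A\cup\{a\}$ and $B\cup\{a\}$, where $A$ and $B$ are clans of $\sigma$ other than $\emptyset$ and $V$. We have
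\begin{equation}\label{Eout}
\begin{cases}
\beta(v)=d(v,x)&\text{for $x\in A$ and $v\in V\setminus A$,}\\
\gamma(v)=d(v,y)&\text{for $y\in B$ and $v\in V\setminus B$.}
\end{cases}
\end{equation}
Thus $\beta$ is constant on every clan of $\sigma$ disjoint from $A$, and $\gamma$ on every clan disjoint from $B$. By density,
\begin{equation}\label{Emeet}
\text{every clan of $\sigma$ with at least two elements meets $A$ and $B$.}
\end{equation}
Also $|V\setminus A|\geq 2$, since $V\setminus A=\{u\}$ would make $u$ uniform with $\beta(u)=e_u$.

First, suppose that $A\cap B\neq\emptyset$. As $\beta$ and $\gamma$ differ everywhere, \eqref{Eout} gives $A\cup B=V$. Then $A\not\subseteq B$, so $V\setminus A=B\setminus A$ is a clan by Lemma~\ref{Ldiff}. This contradicts \eqref{Emeet}.

Second, suppose that $A\cap B=\emptyset$. By \eqref{Emeet}, $A=\{x\}$ and $B=\{y\}$ are singletons. Since $|V|\geq 3$ and $\sigma$ is imprimitive, $\sigma$ has a nontrivial clan $C$, and $x,y\in C$ by \eqref{Emeet}. For $v\in V\setminus C$ we get $\beta(v)=d(v,x)=d(v,y)=\gamma(v)$, a contradiction.
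\end{proof}

\section{Primitive bounds of non reversible 2-structures}\label{nonrev}

Let $\sigma$ be a 2-structure on $V$ with $\varepsilon(\sigma)\geq 2$. Take $E=E(\sigma\land\sigma^\star)$, and let $d(x,y)$ be the element of $E$ containing $(x,y)$. We call $(V,d)$ the $E$-structure {\em associated} with $\sigma$.

\begin{lem}\label{Lfaith}
For each set $W\supseteq V$, the faithful extensions of $\sigma$ to $W$ correspond bijectively to the extensions of $(V,d)$ to $W$. Corresponding extensions have the same clans.
\end{lem}

\begin{proof}
Identify $e\cap f^\star\in E$ with the pair $(e,f)$, so that $\star$ exchanges the coordinates. An extension of $\sigma$ to $W$ satisfying \eqref{E1faith} amounts to a labeling $\ell$ of the ordered pairs of distinct elements of $W$ by elements of $E(\sigma)$, in which each pair from $V$ is labeled by its own class. Condition \eqref{E2faith} says exactly that $d'(x,y)=(\ell(x,y),\ell(y,x))$ always belongs to $E$. In that case $(W,d')$ extends $(V,d)$. Conversely, each extension $(W,d')$ arises from exactly one labeling, namely the first coordinate of $d'$. The two definitions of a clan then coincide.
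\end{proof}

So $\sigma$ has the same primitive bound as its associated $E$-structure. Since $\sigma\land\sigma^\star$ is reversible, the $E$-structure associated with it is again $(V,d)$. This proves the following.

\begin{cor}\label{Cnonrev}
If one of $p(\sigma)$ and $p(\sigma\land\sigma^\star)$ exists, then so does the other, and they are equal.
\end{cor}

\section{Primitive bounds of reversible 2-structures}

We return to an $E$-structure $\sigma=(V,d)$. It is a {\em finite chain} if its vertices can be listed as $x_0,\ldots,x_n$ so that $d(x_i,x_j)=e$ for all $i<j$, where $e\neq e^\star$. The twins are then the consecutive vertices, and $x_0$ and $x_n$ are uniform, with $e_{x_0}=e$ and $e_{x_n}=e^\star$. We call $\sigma$ {\em exceptional} if $\varepsilon=2$ and $\sigma$ is a finite chain with an odd number of vertices.

\subsection{Preliminary results}

The first lemma supplies the coloration to which Proposition~\ref{Pdense} will be applied.

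\begin{lem}\label{Lproper}
Assume that $m(\sigma)\leq\varepsilon$ and that $\sigma$ is not exceptional. Let $U$ be the set of uniform vertices. There is a proper coloration $\alpha$ which is injective on $U$ and satisfies $\alpha(u)\neq e_u$ for all $u\in U$.
\end{lem}

\begin{proof}
By Lemma~\ref{Ltwin}, each component of $\Gamma$ is a tree or has at most $\varepsilon$ vertices. So a proper coloration exists, and we may permute its colors on each component separately. This settles the case $|U|\leq 1$. Now let $u\neq v$ belong to $U$, and put $e=e_u$.

If $e=e^\star$, then $U=\odot(\sigma)$ by \eqref{Euniform}, so $U$ is a component of $\Gamma$ by Lemma~\ref{Ltwin}(4). Since $|U|+1\leq\varepsilon$, we can color it injectively without using $e$.

If $e\neq e^\star$, then \eqref{Euniform} gives $e_v=e^\star$ and $U=\{u,v\}$. When $u$ and $v$ lie in different components, we arrange that $\alpha(u)=e^\star$ and $\alpha(v)=e$. Otherwise $\Gamma$ has a path from $u$ to $v$, and its vertices form a clan. This clan is $V$, because $d(w,u)\neq d(w,v)$ for all $w\notin\{u,v\}$. By Lemma~\ref{Ltwin}(2), $\sigma$ is a finite chain from $u$ to $v$. Color it $e^\star,e,e^\star,e,\ldots$, starting at $u$. If $|V|$ is even, we are done. If $|V|$ is odd, then $\varepsilon\geq 3$, and we recolor $v$ with a third color.
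\end{proof}

The next two lemmas lower the value of $m$.

\begin{lem}\label{Lfinite}
Assume that $\sigma$ has a twin class, that $\varepsilon$ is finite, and that $m(\sigma)\leq\varepsilon^{k+1}$ for an integer $k\geq 1$. Then $\sigma$ has a 1-extension $\tau$ with $m(\tau)\leq\varepsilon^k$.
\end{lem}

\begin{proof}
For each twin class $K$, list the colors with $e_K$ last, and color the elements of $K$ by running cyclically through the list. Color the remaining vertices arbitrarily. On each twin class $K$, the resulting coloration $\beta$ is not constant, takes each value at most $\varepsilon^k$ times, and takes the value $e_K$ exactly $\lfloor|K|/\varepsilon\rfloor$ times. Put $\tau=\sigma_\beta$. As $\varepsilon^k\geq 2$, two cases need checking.

Let $C$ be a complete clan of $\tau$ with $|C|\geq 3$. Then $C\setminus\{a\}$ lies in a twin class $K$ of $\sigma$. If $a\in C$, then $d(v,a)=e_K$ both for $v\in K\cap C$, since $C$ is complete, and for $v\in K\setminus C$, since $C$ is a clan. But $\beta$ is not constant on $K$. Hence $a\notin C$, so $\beta$ is constant on $C$ and $|C|\leq\varepsilon^k$.

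Suppose that $|{\odot}(\tau)|\geq 2$. As $\beta$ is not constant, $a$ is not isolated. Hence $\odot(\tau)\subseteq\odot(\sigma)$, the set $K=\odot(\sigma)$ is a twin class of $\sigma$, and $\beta$ equals $e_K$ on $\odot(\tau)$. Since $|K|<\varepsilon^{k+1}$, we get $|{\odot}(\tau)|\leq\lfloor|K|/\varepsilon\rfloor<\varepsilon^k$.
\end{proof}

\begin{lem}\label{Linfinite}
Assume that $\sigma$ has a twin class and that $m(\sigma)\leq\varepsilon^\kappa$ for an infinite cardinal $\kappa$. Then $\sigma$ has a $\kappa$-extension $\tau$ with $m(\tau)\leq 4$.
\end{lem}

\begin{proof}
Since $\sigma$ has a twin class, there is a symmetric color $e$. Take a set $S$ of $\kappa$ new vertices and a perfect matching of $S$. Give the matched pairs colors other than $e$, and all other pairs of $S$ the color $e$. Choose $h:V\longrightarrow E^S$ injective on each twin class, and define $\tau$ on $V\cup S$ by $d(v,s)=h(v)(s)$.

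Let $C$ be a complete clan of $\tau$. Any two of its elements are twins in $\tau$. So $h$ is constant on the complete clan $C\cap V$ of $\sigma$, whence $|C\cap V|\leq 1$. Two vertices of $S$ which are not matched together are told apart by the partner of either, whence $|C\cap S|\leq 2$. Thus $|{\odot}(\tau)|\leq c(\tau)\leq 3$.
\end{proof}

\subsection{Main results}

We start with the lower bound.

\begin{prop}\label{Plower}
If $\sigma$ has a primitive $\kappa$-extension, where $\kappa\geq 1$, then $m(\sigma)\leq\varepsilon^\kappa$. If moreover $\sigma$ is exceptional, then $\kappa\geq 2$.
\end{prop}

\begin{proof}
Let $S$ be the set of new vertices, and define $h:V\longrightarrow E^S$ by $h(v)(s)=d(v,s)$. Twins $x,y$ of $\sigma$ satisfy $h(x)\neq h(y)$, since $\{x,y\}$ is not a clan of the extension. For a uniform vertex $u$ of $\sigma$, $h(u)$ is not the constant map with value $e_u$, since $(V\cup S)\setminus\{u\}$ is not a clan. So $h$ is injective on each complete clan, and on $\odot(\sigma)$ it also omits a value. Hence $m(\sigma)\leq\varepsilon^\kappa$.

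If $\sigma$ is exceptional and $\kappa=1$, then $h$ alternates between the two colors along the chain, so $h(x_0)=h(x_n)$. This color is $e_{x_0}$ or $e_{x_n}$, a contradiction.
\end{proof}

\begin{thm}\label{Tone}
If $m(\sigma)\leq\varepsilon$ and $\sigma$ is not exceptional, then $p(\sigma)\leq 1$.
\end{thm}

\begin{proof}
We may assume that $\sigma$ is imprimitive. Lemma~\ref{Lproper} and Proposition~\ref{Pdense}, with $X=U$, give a dense coloration $\beta$ such that $\beta(u)\neq e_u$ for every uniform $u$. As $\varepsilon\geq 2$, there is a permutation $\pi$ of $E$ without fixed points. Apply Proposition~\ref{Ptwo} to $\beta$ and $\gamma=\pi\circ\beta$.
\end{proof}

\begin{thm}\label{Tbound}
Let $\sigma$ be an imprimitive $E$-structure. Then $p(\sigma)=2$ if $\sigma$ is exceptional, and $p(\sigma)=\mathfrak{log}_\varepsilon(m(\sigma))$ otherwise.
\end{thm}

\begin{proof}
By Proposition~\ref{Plower}, only the upper bounds remain. If $\sigma$ is exceptional, add a vertex at the end of the chain. The new chain is not exceptional and has $m=2$, so Theorem~\ref{Tone} gives $p(\sigma)\leq 2$.

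Now let $\sigma$ be any $E$-structure which is not exceptional, and let $m(\sigma)\leq\varepsilon^\kappa$, so that $\kappa\geq 1$. We show that $p(\sigma)\leq\kappa$. By Theorem~\ref{Tone}, we may assume that $m(\sigma)>\varepsilon$. Then $m(\sigma)\geq 3$, so $\sigma$ has a twin class by Lemma~\ref{Ltwin}(4). In particular, no extension of $\sigma$ is exceptional.

If $\kappa$ is finite, then so is $\varepsilon$, because $\varepsilon<\varepsilon^\kappa$. Apply Lemma~\ref{Lfinite} repeatedly, as long as $m>\varepsilon$. After at most $\kappa-1$ steps we have $m\leq\varepsilon$, and Theorem~\ref{Tone} gives $p(\sigma)\leq\kappa$.

If $\kappa$ is infinite, Lemma~\ref{Linfinite} gives a $\kappa$-extension $\tau$ with $m(\tau)\leq 4\leq\varepsilon^2$. By the finite case, $p(\tau)\leq 2$. Hence $p(\sigma)\leq\kappa+2=\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
By Lemma~\ref{Lfaith} and Theorem~\ref{Tbound}, $p(\sigma)$ exists, and it equals $p(\sigma\land\sigma^\star)$ by Corollary~\ref{Cnonrev}. If $\sigma$ is reversible, then its associated $E$-structure has $E=E(\sigma)$ and the same value of $m$, and is exceptional exactly when $\sigma$ is a finite linear order of odd size. So the formula is that of Theorem~\ref{Tbound}.
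\end{proof}

Lastly, we read off Theorems~7.1--7.5 and Corollary~7.2 of \cite{BIW16}. The third assertion contains the theorem on tournaments of \cite{EHM72,M72}, and the fourth extends the theorem on finite graphs of \cite{BI14}.

\begin{cor}\label{Ccases}
Let $\sigma$ be a reversible 2-structure with $\varepsilon=\varepsilon(\sigma)\geq 2$, and put $c=c(\sigma)$.
\begin{enumerate}
\item If $\mathfrak{log}_\varepsilon(c)\geq\aleph_0$, then $p(\sigma)=\mathfrak{log}_\varepsilon(c)$.
\item If $2\leq c<\varepsilon$ or $c=\varepsilon\geq\aleph_0$, then $p(\sigma)=1$.
\item If $c=1$, then $p(\sigma)\leq 1$, unless $\sigma$ is a finite linear order of odd size, in which case $p(\sigma)=2$.
\item If $\varepsilon\leq c<\aleph_0$ and $k=\lceil\log_\varepsilon(c)\rceil$, then $p(\sigma)=k+1$ when $|{\odot}(\sigma)|=c=\varepsilon^k$, and $p(\sigma)=k$ otherwise.
\end{enumerate}
\end{cor}

\begin{proof}
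We have $|{\odot}(\sigma)|\leq c$. If $c=1$, then $m(\sigma)=2$. If $c\geq 2$, then $\sigma$ is imprimitive and is not a linear order. In that case $m(\sigma)=c+1$ when $|{\odot}(\sigma)|=c<\aleph_0$, and $m(\sigma)=c$ otherwise. Now apply Theorem~\ref{Tmain}.
\end{proof}

\begin{rem}
A 2-structure with a single class has no primitive and faithful extension, and in \cite{BIW16} it is extended as a graph instead. Theorem~\ref{Tbound} covers this case too, since unused colors are allowed. Take two symmetric colors. A complete graph on $\nu\geq 2$ vertices has $m=\nu+1$, so it needs exactly $\mathfrak{log}_2(\nu+1)$ new vertices. For finite $\nu$, this is the number found by Sumner \cite{S71}.
\end{rem}

\end{document}
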